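\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=32mm,right=32mm,top=32mm,bottom=36mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xo}{X^{\mathrm{int}}}
\newcommand{\exc}{\operatorname{exc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}


\title[The square-well disk]{The square-well disk:\\ finite crystallization in the square lattice\\ for a radial pair potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
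We study $N$ particles in the plane that cannot come closer than $1$ and that gain one unit of energy for each pair at Euclidean distance at most $\sqrt2$. We prove that the minimal energy is $-\lfloor 4N-\sqrt{28N-12}\rfloor$ and that, for every $N\ge6$, all minimizers lie in a rotated and translated copy of $\Z^2$. This solves the finite crystallization problem for the potential of B\'etermin, De Luca and Petrache, and it contains the crystallization theorem of Del Nin and De Luca for the square sticky disk. For both models we then find all $N$ for which the minimizer is unique, and we prove a sharp $N^{3/4}$ law. The proof is an induction that compares two ways of removing the boundary of a configuration.
\vskip5pt\noindent
\textsc{Keywords:} Crystallization; square lattice; pair potentials; planar graphs; Wulff shape.
\vskip5pt\noindent
\textsc{MSC class:} 82D25 (primary); 05C10, 52C10, 70C20 (secondary).
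\end{abstract}
\maketitle

\section{Introduction}

In the \emph{sticky disk} model, particles in the plane have mutual distances at least $1$, and each pair at distance exactly $1$ contributes $-1$ to the energy. Harborth \cite{Harborth} computed the minimal energy of $N$ particles, and Heitmann and Radin \cite{HR} proved that every minimizer lies in a triangular lattice; see \cite{DF} for another proof. A result of this type, valid for all minimizers at fixed $N$, is called \emph{finite crystallization}. For the square lattice it has been obtained by adding a three-body term \cite{MPS}, or by giving up isotropy. In the latter direction, Del Nin and De Luca \cite{DD}, building on work of Brass \cite{Brass}, treated the \emph{square sticky disk}, in which distances are measured in the norm $\|\cdot\|_\infty$. They showed that for $N\ge6$ its minimizers are translates of subsets of $\Z^2$.

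Here we keep both isotropy and the pairwise form of the interaction. For a finite set $X\subset\R^2$ we consider
\begin{equation}\label{energy}
\E(X):=\frac12\sum_{\substack{x,y\in X\\ x\ne y}}V(|x-y|),\qquad
V(r):=\begin{cases}+\infty&\text{if }0<r<1,\\ -1&\text{if }1\le r\le\sqrt2,\\ 0&\text{if }r>\sqrt2,\end{cases}
\end{equation}
where $|\cdot|$ is the Euclidean norm. This \emph{square-well} energy was studied by B\'etermin, De Luca and Petrache \cite{BDP}, who proved that its minimum is $-4N+O(\sqrt N)$. B\'etermin and Furlanetto \cite{BF} observed that Brass's formula gives the exact minimum among subsets of $\Z^2$. Finite crystallization for $\E$ is mentioned as an open problem in both \cite{BF} and \cite{DD}.

Our main result, Theorem \ref{main}, solves this problem. We show that
\[
\min_{\#X=N}\E(X)=-\big\lfloor 4N-\sqrt{28N-12}\big\rfloor\qquad\text{for all }N\ge1,
\]
and that for $N\ge6$ every minimizer lies in an isometric copy of $\Z^2$. The bound $N\ge6$ cannot be lowered. As far as we know, this is the first finite crystallization theorem in the square lattice for identical particles and a radial pair potential. The square sticky disk energy is never smaller than $\E$, and the two agree on $\Z^2$. Hence the crystallization theorem of \cite{DD} follows, together with its analogue for every potential with these two properties (Corollary \ref{comparison}).

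Let us explain what changes with respect to \cite{DD}. The proof there starts from Brass's map, which sends any configuration into $\Z^2$ without losing bonds. No such map is available for $\E$, since grains of different orientations can be bonded to each other. Moreover, two bonds can enclose an angle as small as $\arccos\frac34\approx41.4^\circ$, so the angular defects of \cite{DD}, which measure the excess over $45^\circ$, can be negative.

We argue by induction on $N$, as Harborth did, and work with $L(X):=\E(X)+4\#X$. Removing the boundary particles lowers $L$ by some integer $j$. This alone does not close the induction, even in $\Z^2$, because one optimal octagon is not obtained from another by removing its boundary. We therefore also remove the inner vertices of suitable triangles along the boundary, which lowers $L$ by a further integer $B$, and we combine the two removals with weights $2$ and $1$. For a large lattice octagon $j=8$ and $B=4$, and $2j+(j+B)=28$ is the constant in the formula above. The central estimate, Proposition \ref{second}, says that $3j+B\ge29$ unless the faces along the boundary already form a piece of a square lattice. It holds because an angle below $45^\circ$ comes with wide angles nearby, and these make the second removal more effective.

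In Section \ref{sec:shape} we answer two further questions from \cite{DD}, for both energies. For $N\ge6$ the minimizer is unique exactly when one of $28N-3$, $28N-7$, $28N-12$ is a perfect square (Theorem \ref{unique}). Minimizers differ from the octagonal Wulff shape by $O(N^{3/4})$ particles, and the exponent is sharp (Theorem \ref{fluct}). The corresponding results for the sticky disk are in \cite{DF2} and \cite{Schmidt}; see \cite{CL} for a general approach to upper bounds on fluctuations.

We close with some comments. The lemma on crossing edges comes from \cite{BDP,DD}, and the energy decomposition is a special case of that in \cite{DD}, which extends \cite{DF}. The minimal energy in $\Z^2$ and the octagons attaining it are due to Brass \cite{Brass}. We include short proofs of these facts in the form we need. Our results concern minimizers only. We do not extend the $\Gamma$-convergence theorem of \cite{DD} to $\E$, and we do not treat potentials that remain attractive beyond $\sqrt2$.

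\section*{Notation}

\begin{center}
{\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|c}
\textbf{Symbol}&\textbf{Meaning}&\textbf{Where}\\\hline
$\A$, $\A_N$&Configurations of finite energy, with $N$ points&Sec.~\ref{sec:prelim}\\
$L(X)$&Excess energy $\E(X)+4\#X$&Sec.~\ref{sec:prelim}\\
$\G(X)$&Bond graph without the diagonals of its squares&Sec.~\ref{sec:prelim}\\
$P$, $t$&Combinatorial perimeter, total defect of the faces&\eqref{deco}\\
$\ell(N)$, $n(k)$&$\lceil\sqrt{28N-12}\,\rceil$ and $\lfloor(k^2+12)/28\rfloor$&Sec.~\ref{sec:lattice}\\
$\Lambda$, $\nu$&Number of lines and of points of an octagon&\eqref{param}\\
$\partial X$, $\Xo$&Boundary and interior particles&Sec.~\ref{sec:layer}\\
$p$, $m$&Number of non-square boundary bonds, of inner angles&Sec.~\ref{sec:layer}\\
$j$, $B$&Decrease of $L$ in the first and second removal&\eqref{defj}, \eqref{defB}
\end{tabular}}
\end{center}
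\smallskip
Angles are real numbers, and $1^\circ$ stands for $\pi/180$.

\section{Preliminaries on bond graphs}\label{sec:prelim}

Let $\A$ be the family of finite, possibly empty, sets $X\subset\R^2$ whose points (\emph{particles}) have mutual distances at least $1$, and let $\A_N:=\{X\in\A:\#X=N\}$. A \emph{bond} is a pair of particles at distance at most $\sqrt2$; we identify it with the segment joining them. The \emph{degree} $\deg x$ is the number of bonds at $x$. We set
\[
L(X):=\E(X)+4\#X=\frac12\sum_{x\in X}(8-\deg x).
\]
A \emph{minimizer} is a set that minimizes $\E$, equivalently $L$, in some $\A_N$. We call $X$ \emph{crystallized} if it lies in an isometric copy of $\Z^2$. Two points at distance $1$ lie in exactly one such copy. A \emph{half-square} is a triangle with sides $1,1,\sqrt2$. By the cosine law, for distinct particles $x,y,z$,
\begin{equation}\label{right}
\text{if $yz$ is a bond, then }\widehat{yxz}\le90^\circ,\text{ with equality only if $xyz$ is a half-square.}
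\end{equation}

\begin{lemma}[Crossing edges]\label{cross}
Let $X\in\A$. No particle lies in the interior of a bond. Two bonds that cross are the diagonals of a unit square, and four pairwise bonded particles are the vertices of a unit square. Such a square contains no other particle, and its diagonals are the only bonds meeting its interior.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{right}. The ends of two crossing bonds form a convex quadrilateral whose angles are at most $90^\circ$, so equality holds in \eqref{right} at each vertex. If one of four pairwise bonded particles lay in the triangle of the other three, it would see a bond under an angle of at least $120^\circ$. Hence two of the six bonds cross. Finally, every point of a unit square is at distance less than $1$ from a vertex, and its sides have length $1$, so they cannot be crossed.
\end{proof}

From now on a \emph{square} is a unit square with vertices in $X$. Deleting both diagonals of every square from the graph of bonds gives a plane graph $\G(X)$, in which the squares are faces. Degrees always count all bonds, diagonals included. An \emph{angle at $x$} is the angle between two consecutive bonds at $x$. It is a \emph{square angle} if it lies in a square. Each square gives two adjacent square angles of $45^\circ$ at each of its vertices.

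\begin{lemma}[Empty sectors]\label{sector}
Let $\beta<180^\circ$ be a non-square angle at $x$, between the bonds $xy$ and $xz$. Then no particle and no bond meets the interior of the triangle $xyz$. If $\beta\le60^\circ$, this triangle is a face of $\G(X)$.
\end{lemma}

\begin{proof}
A further particle in the closed triangle would be bonded to $x$, contradicting that $xy$ and $xz$ are consecutive. So a bond meeting the interior would have to cross $xy$ or $xz$. That side would be the diagonal of a square, and $\beta$ would be a square angle. If $\beta\le60^\circ$ then $|y-z|\le\sqrt2$, and the bond $yz$ is not crossed, since no bond enters the triangle.
\end{proof}

Put $\gamma_0:=\arccos\frac34>41.4^\circ$ and $\rho_*:=\log\sqrt2\in(19.8^\circ,19.9^\circ)$.

\begin{lemma}[Minimal angle]\label{angle}
Let $xy$ and $xz$ be distinct bonds, and set $\beta:=\widehat{yxz}$, $\rho:=\log|x-y|$, $\rho':=\log|x-z|$.
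\begin{enumerate}
\item We have
\[
\beta\ge\gamma_0,\qquad \beta+\frac\rho2\ge45^\circ,\qquad \beta+\frac{\rho+\rho'}2>54.9^\circ.
\]
Equality in the second bound requires $|x-y|=|y-z|=1$ and $|x-z|=\sqrt2$.
\item If $yz$ is a bond too, then $90^\circ-\beta\ge\max\{\rho,\rho'\}$.
\end{enumerate}
In particular all degrees are at most $8$, and $L\ge0$ on $\A$.
\end{lemma}

\begin{proof}
(1) We have $\beta\ge g(\rho,\rho')$, where $g$ is the angle opposite to the unit side in the triangle with sides $e^\rho,e^{\rho'},1$. Differentiating the cosine law gives $\partial_\rho g=-\cot\theta$, where $\theta$ is the angle opposite to $e^{\rho'}$. Since $2\cos\theta=e^\rho-(e^{2\rho'}-1)e^{-\rho}$ increases with $\rho$, the function $g$ is concave in $\rho$, and likewise in $\rho'$. It is therefore enough to check the bounds at the corners of $[0,\rho_*]^2$, where $g$ equals $60^\circ$, $45^\circ$, $45^\circ$ and $\gamma_0$. The second bound is strict at all corners other than $(0,\rho_*)$, which gives the equality case.

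(2) Let $r=e^\rho$ and $r'=e^{\rho'}$. Since $(r'-1)(r'+2-r^2)\ge0$, we have
\[
90^\circ-\beta\ge\cos\beta\ge\frac{r^2+r'^2-2}{2rr'}\ge\frac{r^2-1}{2r}=\sinh\rho\ge\rho .
\]
The same holds for $\rho'$. The last claim follows from $9\gamma_0>360^\circ$.
\end{proof}

Suppose now that $\G(X)$ is connected and $\#X\ge2$. Let $k_F$ be the length of the boundary walk of a bounded face $F$, and let $P=P(X)$ be that of the unbounded face. Euler's formula reads
\begin{equation}\label{euler}
\#X=1+\frac P2+\sum_{F\text{ bounded}}\frac{k_F-2}2 .
\end{equation}
The graph $\G(X)$ has $\frac12(P+\sum_Fk_F)$ edges, and each square carries two more bonds. Substituting, we obtain the energy decomposition
\begin{equation}\label{deco}
2L(X)=3P+8+t,\qquad t:=\sum_{F\text{ bounded, not a square}}(3k_F-8).
\end{equation}
A triangle contributes $1$ to $t$, and any other non-square face contributes at least $k_F\ge4$.

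\section{Configurations in the square lattice}\label{sec:lattice}

Set $\ell(N):=\lceil\sqrt{28N-12}\,\rceil$ and $n(k):=\lfloor(k^2+12)/28\rfloor$. For integers $N\ge1$ and $k\ge0$, the inequalities $N\le n(k)$ and $\ell(N)\le k$ are equivalent. The squares modulo $28$ are $0,1,4,8,9,16,21,25$, so that
\begin{equation}\label{gap}
N>n(k)\quad\Longrightarrow\quad 28N\ge k^2+19 .
\end{equation}
The values of $n$ at $11,12,13,14$ are $4,5,6,7$, and $(k+1)^2-k^2>28$ for $k\ge14$. Hence
\begin{equation}\label{incr}
n(k+1)\ge n(k)+1\qquad\text{for }k\ge11 .
\end{equation}

Let $a,b\ge1$ and $c_1,\dots,c_4\ge0$ be integers. The \emph{octagon} $O=O(a,b;c)$ is obtained from an $a\times b$ block of points of $\Z^2$ by deleting the $c_i$ diagonals closest to the $i$-th corner, with the corners in cyclic order. We put $C:=\sum_ic_i$ and
\begin{equation}\label{param}
\Lambda:=3(a+b)-2-C,\qquad \nu:=ab-\sum_i\frac{c_i(c_i+1)}2,\qquad \xi:=2(a+b)-3C-6 .
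\end{equation}
Clearly $\#O\ge\nu$. For a subset of $\Z^2$, the quantity $L$ counts the maximal strings of consecutive points in the four bond directions. A nonempty octagon meets at most $\Lambda$ lattice lines in these directions, each in one string, so $L(O)\le\Lambda$. Expanding the squares gives
\begin{equation}\label{Q}
Q:=\Lambda^2+14-28\nu=\frac{\xi^2}2+7(a-b)^2+14\sum_i\Big(c_i-\frac C4\Big)^2 .
\end{equation}
By \eqref{gap}, this implies $\nu\le n(\Lambda)$ for all parameters.

The \emph{hull} of a finite nonempty set $Y\subset\Z^2$ consists of the lattice points at which each of the functions $x_1$, $x_2$, $x_1+x_2$, $x_1-x_2$ lies between its extreme values on $Y$. It is an octagon, and we always take the parameters given by these eight extreme values. Each side of the block then contains a point of $Y$. So the deleted triangles are disjoint and lie in the block, and the hull has exactly $\nu$ points.

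\begin{lemma}\label{polygon}
Consider a closed polygon made of $P$ bonds of $\Z^2$, of which $p$ are diagonal. The hull of its vertices satisfies $2\Lambda\le3P+p+8$. If equality holds, then $\nu+P+4\le n(\Lambda+8)$.
\end{lemma}

\begin{proof}
Along the polygon, the total variations of $x_1$ and $x_2$ add up to $P+p$, and those of $x_1+x_2$ and $x_1-x_2$ add up to $2P$. Each variation is at least twice the oscillation, so
\[
P+p\ge2(a+b-2),\qquad 2P\ge2\big(2(a+b)-4-C\big).
\]
The sum of these is the first claim, and in case of equality $P+4=2(a+b)-C$. Replacing $(a,b;c_i)$ by $(a+2,b+2;c_i+1)$ increases $\Lambda$ by $8$ and $\nu$ by $2(a+b)-C$. The second claim is the bound $\nu\le n(\Lambda)$ for the new parameters.
\end{proof}

\begin{lemma}\label{lattice}
Let $X\subset\Z^2$ have $N\ge6$ points, and let $\G(X)$ be $2$-connected. Then the hull of $X$ satisfies $N\le\nu\le n(\Lambda)$ and $\Lambda\le L(X)$; in particular $L(X)\ge\ell(N)$. If $L(X)=\ell(N)$, then $\Lambda=L(X)$,
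\begin{equation}\label{addlayer}
N+P(X)+4\le n\big(L(X)+8\big),
\end{equation}
and every bounded face is a square or a half-square with its hypotenuse on the outer cycle.
\end{lemma}

\begin{proof}
Apply Lemma \ref{polygon} to the outer cycle, whose hull is that of $X$. Each of its $p$ diagonal bonds lies on a bounded non-square face $F$. Such a face has at most $3k_F-8$ diagonal sides, because a triangular face is a half-square. Thus $p\le t$, and \eqref{deco} gives $2\Lambda\le3P+p+8\le2L(X)$.

If $L(X)=\ell(N)$, both inequalities are equalities, since $N\le n(\Lambda)$. The first equality gives \eqref{addlayer}. The second gives the claim on the faces, since for $N\ge6$ no bounded quadrilateral face has all its sides on the outer cycle.
\end{proof}

\begin{lemma}\label{competitor}
Let $N\ge6$. There are parameters with $\Lambda=\ell(N)$ and $\nu\ge N$. For any such parameters there is $X\subset\Z^2$ with $\#X=N$ and $L(X)\le\ell(N)$ whose hull has exactly these parameters.
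\end{lemma}

\begin{proof}
For $13\le\Lambda\le26$, Table \ref{table} lists parameters with $\nu=n(\Lambda)$. Replacing $(a,b;c_i)$ by $(a+3,b+3;c_i+1)$ increases $\Lambda$ by $14$ and leaves $Q$ unchanged, so it preserves the equality $\nu=n(\Lambda)$. This extends the table to all $\Lambda\ge13$ and proves the first claim.

An extreme point of a subset of $\Z^2$ has degree at most $4$, so its removal does not increase $L$. Removing extreme points from $O(a,b;c)$ one at a time, we reach a set $X$ with $N$ points and $L(X)\le\Lambda$. If one of the eight inequalities defining the octagon were not attained on $X$, the hull of $X$ would have at most $n(\Lambda-1)<N$ points, which is absurd.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l||c|c|l}
$\Lambda$&$n(\Lambda)$&$(a,b;c_1c_2c_3c_4)$&$\Lambda$&$n(\Lambda)$&$(a,b;c_1c_2c_3c_4)$\\\hline
13&6&$(3,2;0000)$, $(3,3;1110)$&20&14&$(4,4;1100)$, $(4,4;1010)$\\
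14&7&$(3,3;1100)$, $(3,3;1010)$&21&16&$(5,4;1111)$\\
15&8&$(3,3;1000)$, $(4,3;1111)$&22&17&$(5,5;2211)$, $(5,5;2121)$\\
16&9&$(3,3;0000)$, $(4,3;1110)$&23&19&$(5,5;2111)$\\
17&10&$(4,3;1100)$, $(4,3;1010)$&24&21&$(5,5;1111)$\\
18&12&$(4,4;1111)$&25&22&$(6,5;2211)$, $(6,5;2121)$\\
19&13&$(4,4;1110)$&26&24&$(6,5;2111)$, $(6,6;2222)$
\end{tabular}
\medskip
\caption{Octagons with $\nu=n(\Lambda)$. The second entries are used only in Section \ref{sec:shape}.}\label{table}
\end{table}

\begin{lemma}\label{attach}
Let $Y\subset\Z^2$ coincide with its hull, and let $Y\cup\{x\}\in\A$ with $x\notin\Z^2$. Then $x$ has at most two bonds.
\end{lemma}

\begin{proof}
By the symmetries of $\Z^2$ we may assume $0\le x_2\le x_1\le\frac12$ and $x_1>0$. The points $(0,0)$ and $(1,0)$ are at distance less than $1$ from $x$, so they are not in $Y$. The only other lattice points that can be within distance $\sqrt2$ of $x$ are $(0,\pm1)$, $(1,\pm1)$ and $(-1,0)$. Any three of these include either points on both sides of the horizontal axis, or $(-1,0)$ and one of $(1,\pm1)$. In each case the hull of the two points contains $(0,0)$ or $(1,0)$.
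\end{proof}

\section{Energy of the boundary layer}\label{sec:layer}

In this section $X\in\A$ is such that \emph{$\G(X)$ is $3$-connected and all degrees are at least $4$}. We use two standard facts about $3$-connected plane graphs (see \cite{MT}). First, each face is bounded by an induced cycle whose removal leaves a connected graph. Second, two such cycles meet at most in a vertex or in an edge.

Let $\partial X$ be the set of the $P$ vertices of the outer cycle, and let $\Xo:=X\setminus\partial X$. By these facts, the only bonds within $\partial X$ are the $P$ \emph{boundary bonds}, and $\G(\Xo)$ is connected, with at least two vertices. We set
\begin{equation}\label{defj}
j:=L(X)-L(\Xo)=\sum_{v\in\partial X}(5-\deg v).
\end{equation}

At $v\in\partial X$ there are $\deg v-1\ge3$ angles lying in bounded faces. The first and the last of them are called \emph{lateral}, unless they are square angles. The remaining non-square ones are called \emph{inner}. A \emph{run} is a maximal sequence of consecutive inner angles at one vertex. It has at most $5$ angles, and at each end it is next to a square or to a lateral angle.

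Let $m$ be the total number of inner angles, and let $p$ be the number of boundary bonds that are not sides of squares. Each of these $p$ bonds lies on a non-square face, which has a lateral angle at both ends of the bond. Each inner angle lies in a non-square face that meets $\partial X$ in that vertex only. All these $p+m$ faces are distinct. Moreover, every $v\in\partial X$ of degree $4$ has a lateral angle, because square angles come in pairs. Therefore
\begin{equation}\label{counts}
t\ge p+m,\qquad 2p\ge j,\qquad P\ge j .
\end{equation}

A \emph{boundary triangle} is a triangular face $T$ containing a boundary bond, its \emph{base}. Its other sides are its \emph{legs}, and its \emph{apex} lies in $\Xo$. We write $90^\circ-\omega(T)$ for the angle at the apex, so that $\omega(T)\ge0$. We say that the boundary layer is \emph{perfect} if $m=0$ and every lateral angle lies in a boundary triangle with $\omega(T)=0$.

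\subsection{The first removal}

\begin{lemma}\label{perimeter}
We have $P\le P(\Xo)+j/2$.
\end{lemma}

\begin{proof}
Let $F$ range over the bounded faces that meet $\partial X$. Let $\varepsilon_F\in\{0,1\}$ be the number of boundary bonds of $F$. Let $i_F$ be the number of its sides within $\Xo$, except that $i_F:=1$ for a square with $\varepsilon_F=0$, one of whose diagonals becomes an edge of $\G(\Xo)$. Let $d_F:=1+\varepsilon_F$ if $F$ is a square, and $d_F:=0$ otherwise. Then $P=\sum\varepsilon_F$ and $P(\Xo)=\sum i_F$.

By \eqref{defj} there are $3P-j$ bonds between $\partial X$ and $\Xo$. Each $F$ has two of them as sides, each shared with another such face, and $d_F$ of them as diagonals. Hence $3P-j=\sum(1+d_F)$, and
\[
j-2P+2P(\Xo)=\sum_F(\varepsilon_F+2i_F-1-d_F).
\]
The summand vanishes for squares. For the other faces it is nonnegative, since $\varepsilon_F+i_F=k_F-2\ge1$.
\end{proof}

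We now define the \emph{defect} $\delta$ of the inner and lateral angles. Both lateral angles of a boundary triangle $T$ have defect $\omega(T)/2$. Every other inner or lateral angle $\beta$ has defect $\beta-45^\circ$. The base angles of $T$ add up to $90^\circ+\omega(T)$, and the interior angles of the outer cycle add up to $(P-2)180^\circ$. Using \eqref{defj}, we get the Gauss--Bonnet identity
\begin{equation}\label{GB}
\sum\delta=(P-2)180^\circ-45^\circ\sum_{v\in\partial X}(\deg v-1)=45^\circ(j-8).
\end{equation}
Let $\lambda$ be a lateral angle, and let $e^\rho$ be the length of its non-boundary bond. By Lemmas \ref{angle}(2) and \ref{sector},
\begin{equation}\label{lateral}
\delta(\lambda)\ge\rho/2,\qquad\text{and}\qquad\delta(\lambda)>15^\circ\ \text{ if $\lambda$ is not in a triangle.}
\end{equation}
For a run $R=(\beta_1,\dots,\beta_k)$ whose first and last bonds have lengths $e^\rho$ and $e^{\rho'}$, put
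\[
\exc(R):=\sum_{i=1}^k(\beta_i-45^\circ)+\frac{\rho+\rho'}2 .
\]
Note that $\rho=0$ if the run starts next to a square, and similarly for $\rho'$. Lemma \ref{angle}(1) gives
\begin{equation}\label{runs}
\exc(R)>9.9^\circ\ \ (k=1),\qquad \exc(R)>0\ \ (k=2),\qquad \exc(R)>-3.6^\circ(k-2)\ \ (k\ge3).
\end{equation}
For $k=2$ the inequality is strict because in the equality case the four particles involved would form a square.

\begin{lemma}\label{first}
Suppose that the boundary layer is not perfect and that $j\le8$. Then $m\ge3$, and $m\ge13$ if $j\le7$. Moreover $\Xo$ is not crystallized, and it contains four particles with exactly three bonds among them.
\end{lemma}

\begin{proof}
If there were no run, \eqref{GB} and \eqref{lateral} would give $j>8$. So there is a run, and the same formulas give $\sum_R\exc(R)\le45^\circ(j-8)\le0$. By \eqref{runs}, some run with $k\ge3$ has $\exc(R)\le0$. If $j\le7$, then also $3.6\,m>45$.

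Each angle of this run is at most $45^\circ+4\cdot3.6^\circ<60^\circ$. Let $v$ be its vertex, and let $u_1,\dots,u_4\in\Xo$ be the other ends of its first four bonds. Then $|u_i-u_{i+1}|<\sqrt2$. The pairs $u_1u_3$ and $u_2u_4$ are not bonds, since otherwise Lemma \ref{cross} would give square angles in the run. The pair $u_1u_4$ is not a bond either, by \eqref{right}, because $3\gamma_0\le\widehat{u_1vu_4}<180^\circ$. If $\Xo$ were crystallized, the $u_i$ would therefore be consecutive points on a line, with spacing $1$. This contradicts $|u_1-u_4|\le2\sqrt2<3$.
\end{proof}

\subsection{The second removal}

A boundary triangle with apex $u$ is \emph{selected} if either
\begin{itemize}
\item both its legs are sides of squares, or
\item exactly one of its legs is a side of a square, and $\deg u\le6$.
\end{itemize}
In the first case $\deg u\le7$. Indeed, the two squares and the triangle cover at least $90^\circ+90^\circ+60^\circ$ around $u$, and $120^\circ<3\gamma_0$.

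Let $U$ be the set of apexes of the selected triangles. Let $o$ be the number of boundary bonds that are neither sides of squares nor bases of selected triangles. Then $\#U\le p-o$, and by \eqref{counts}
\begin{equation}\label{tU}
t-\#U\ge o+m .
\end{equation}
We set
\begin{equation}\label{defB}
B:=L(\Xo)-L(\Xo\setminus U).
\end{equation}

\begin{proposition}\label{second}
We have $B\ge j/2-o$. If the boundary layer is not perfect, then $3j+B\ge29$.
\end{proposition}

\begin{proof}
A lateral angle is called selected if it lies in a selected triangle. A selected angle at $v$ that is next to a square is a \emph{corner} if $\deg v=4$. It is a \emph{link} if $\deg v=5$ and the other boundary bond at $v$ is also the base of a selected triangle. We give each lateral angle $\lambda$ the weight
\[
w(\lambda):=\begin{cases}
1&\text{if $\lambda$ is a corner, or is selected and next to an inner angle,}\\
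0&\text{if $\lambda$ is a link, or is not selected,}\\
-1&\text{otherwise.}
\end{cases}
\]

\smallskip\noindent\emph{Step 1: $2B\ge\sum_\lambda w(\lambda)$.}
Let $\deg_\partial u$ and $\deg_Uu$ count the bonds from $u$ to $\partial X$ and to $U$. Then
\[
2B=\sum_{u\in U}\big(8-2\deg u+2\deg_\partial u+\deg_Uu\big).
\]
Fix $u\in U$, the apex of $k\ge1$ selected triangles. Their bases are disjoint, since a common endpoint would have degree $3$. Among their $2k$ lateral angles, let $c$ be corners, $l$ be links, and $f$ be next to an inner angle. Then $f\le k$, and the total weight of these angles is $-2k+2c+l+2f$.

The square next to a corner has a diagonal joining $u$ to $\partial X$. The square next to a link has a diagonal joining $u$ to $U$. Different angles give different diagonals, and no diagonal is a leg. Hence $\deg_\partial u\ge2k+c$ and $\deg_Uu\ge l$. It remains to check that $\deg u\le4+3k-f$. For $k\ge2$ this follows from $\deg u\le8$. For $k=1$ we have $\deg u\le7$ if $f=0$, and $\deg u\le6$ if $f=1$, as required.

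\smallskip\noindent\emph{Step 2: the first inequality.}
Let $q_v$ be the number of squares at $v\in\partial X$. Then $\deg v-5$ equals $2q_v-4$ plus the number of lateral and inner angles at $v$. By Step 1 and \eqref{defj},
\begin{equation}\label{comb}
2B-j\ge\sum_{v\in\partial X}(2q_v-4)+m+\sum_\lambda\big(1+w(\lambda)\big).
\end{equation}
Every $v\in\partial X$ is of one of the following types:
\begin{enumerate}
\item[(a)] $q_v\ge2$;
\item[(b)] $q_v=1$, there is no inner angle, and there is an unselected lateral angle;
\item[(c)] $q_v=1$, there is no inner angle, and the lateral angles are one corner or two links;
\item[(d)] $q_v=1$, and some run lies between the square and a lateral angle;
\item[(e)] $q_v=0$, and a single run lies between two lateral angles.
\end{enumerate}
Add $1$ to the term $1+w(\lambda)$ of each of the $2o$ unselected lateral angles. All terms are nonnegative, and a term now equals $2$ if the angle is unselected, a corner, or next to a run. A link gives $1$. In each of the five cases the terms at $v$ add up to at least $4-2q_v$. Hence $2B-j+2o\ge0$.

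\smallskip\noindent\emph{Step 3: exceptional triangles.}
Set $\eta:=45^\circ/7\approx6.43^\circ$. We call a boundary triangle $T$ \emph{exceptional} if exactly one of its legs is a side of a square and its apex $u$ has degree at least $7$. Let $vu$ be the other leg. The angle next to $T$ at $v$ is an inner angle $\beta$, between $vu$ and a bond $vz$. We claim that
\begin{equation}\label{exc1}
\omega(T)+\beta>45^\circ+2\eta .
\end{equation}
We may assume $\beta<180^\circ$. Let $\theta:=\widehat{uzv}$, which is at most $90^\circ$ by \eqref{right}. The angles at $u$ include two square angles and the apex angle $90^\circ-\omega(T)$. They also include the angle on the other side of $uv$, which is at least $\widehat{vuz}=180^\circ-\beta-\theta$ by Lemma \ref{sector}. There are at least three more, each at least $\gamma_0$. Since the total is $360^\circ$,
\begin{equation}\label{exc2}
\omega(T)+\beta+\theta\ge3\gamma_0>124.2^\circ .
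\end{equation}
Suppose that \eqref{exc1} fails. The sine law, Lemma \ref{angle}(2) and the concavity of $\log\sin$ give
\[
\sin\theta\le|u-v|\sin\beta\le e^{\omega(T)}\,\frac{e^{\beta-45^\circ}}{\sqrt2}\le\frac{e^{\pi/14}}{\sqrt2}<0.886<\sin63^\circ .
\]
Then $\omega(T)+\beta+\theta<57.9^\circ+63^\circ$, contradicting \eqref{exc2}.

\smallskip\noindent\emph{Step 4: the second inequality.}
We redistribute the defect of each exceptional triangle $T$: its lateral angle next to the square receives $\eta$, and the other one receives $\omega(T)-\eta$. Call the new defects $\delta'$; they still satisfy \eqref{GB}. For lateral angles $\lambda$ and inner angles $\beta$ define
\[
\sigma(\lambda):=\eta\big(1+w(\lambda)\big)+\delta'(\lambda),\qquad \sigma(\beta):=\eta+\beta-45^\circ,
\]
and let $\sigma_v$ be the sum of these numbers at $v$. Multiplying \eqref{comb} by $\eta$ and adding \eqref{GB}, we find
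\[
2\eta\,(3j+B-28)\ge\sum_{v\in\partial X}\big(\sigma_v-(4-2q_v)\eta\big).
\]
Since $j$ and $B$ are integers, it suffices to show that $\sigma_v\ge(4-2q_v)\eta$ for every $v$, with strict inequality for some $v$. We record the following bounds.
\begin{enumerate}
\item[(i)] An inner angle has $\sigma>\eta-3.6^\circ>0$. By \eqref{runs}, every run satisfies
\[
\sum_{i=1}^k\sigma(\beta_i)+\frac{\rho+\rho'}2=k\eta+\exc(R)>2\eta .
\]
\item[(ii)] Let $\lambda$ be next to a square. If it is selected, then $\sigma(\lambda)=\eta(1+w(\lambda))+\omega(T)/2\ge0$. If not, then either it lies in an exceptional triangle and $\sigma(\lambda)=2\eta$, or it does not lie in a triangle and $\sigma(\lambda)>2\eta$ by \eqref{lateral}.
\item[(iii)] Let $\lambda$ be next to an inner angle $\beta$, and let their common bond have length $e^\rho$. If $\lambda$ is not in an exceptional triangle, then $\sigma(\lambda)\ge\eta+\rho/2$ by \eqref{lateral}. If it is, then $\sigma(\lambda)=\omega(T)\ge0$, and $\sigma(\lambda)+\sigma(\beta)>3\eta$ by \eqref{exc1}.
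\end{enumerate}
All values of $\sigma$ are thus nonnegative, which settles type (a). Types (b) and (c) follow from (ii). In type (d), (i) and (iii) give $\sigma_v>3\eta$.

In type (e) we show that $\sigma_v>4\eta$. If neither lateral angle lies in an exceptional triangle, (i) and (iii) give $\sigma_v>\eta+\eta+2\eta$. If exactly one does, (iii) gives $\sigma_v>3\eta+\eta$. If both do and the run has at least two angles, (iii) gives $\sigma_v>6\eta$. In the remaining case a single inner angle $\beta$ separates two exceptional triangles $T,T'$, with apexes $u,z$, and
\[
\sigma_v=\omega(T)+\omega(T')+\beta-45^\circ+\eta .
\]
We may assume $\beta<180^\circ$. We add the inequalities \eqref{exc2} for $T$ and for $T'$, and use that the angles of the triangle $vuz$ sum to $180^\circ$. This gives $\omega(T)+\omega(T')+\beta>68.4^\circ$, so $\sigma_v>23.4^\circ+\eta>4\eta$.

The inequality is strict at every vertex with an inner angle. If there is no inner angle at all, then every boundary triangle is selected. As the layer is not perfect, some lateral angle lies outside the triangles or in a triangle with $\omega(T)>0$. By (ii), the inequality is strict at its vertex.
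\end{proof}

\section{Crystallization}\label{sec:cryst}

We can now state and prove the main result.

\begin{theorem}\label{main}
For every $N\ge1$ we have $\min_{\A_N}L=\ell(N)$, that is,
\[
\min_{X\in\A_N}\E(X)=-\big\lfloor4N-\sqrt{28N-12}\big\rfloor .
\]
If $N\ge6$, every minimizer $X$ is crystallized. Moreover $\G(X)$ is $2$-connected, so that it is bounded by a simple closed polygon, and every bounded face is a square or a half-square with its hypotenuse on this polygon.
\end{theorem}

\begin{remark}\label{small}
For $N=1,\dots,5$ we have $\ell(N)=4,7,9,10,12$, corresponding to $0,1,3,6,8$ bonds. For $N\le4$ this is the number of all pairs, and it is attained by vertices of a unit square. Five particles with nine bonds would contain two squares with three common vertices, which is impossible. Eight bonds are attained by a unit square with an equilateral triangle on one side. So the formula holds for $N\le5$, and the last example shows that crystallization fails for $N=5$.
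\end{remark}

We argue by induction. Until the end of the proof we fix $N\ge6$ and assume the theorem for fewer particles. Thus every $Y\in\A$ with $\#Y<N$ satisfies
\begin{equation}\label{IH}
\#Y\le n(L(Y)),\qquad\text{and}\qquad\#Y\le n(L(Y)-1)\ \text{ if $Y$ is not a minimizer.}
\end{equation}
Since $L$ takes nonnegative integer values, it has a minimizer $X$ in $\A_N$. Put $M:=L(X)-1$. By Lemma \ref{competitor} we have $L(X)\le\ell(N)$, so by \eqref{gap}
\begin{equation}\label{big}
N>n(M)\qquad\text{and}\qquad28N\ge M^2+19 .
\end{equation}

\begin{lemma}\label{lowdeg}
All degrees in $X$ are at least $3$. If $N\ge7$ and some degree equals $3$, then $X$ is crystallized.
\end{lemma}

\begin{proof}
Let $\deg x\le3$ and $Y:=X\setminus\{x\}$. Then $12\le L(Y)=M-3+\deg x\le M$, and
\[
N-1\le n(L(Y))\le n(M)\le N-1 .
\]
By \eqref{incr} it follows that $L(Y)=M$, that $\deg x=3$, and that $Y$ is a minimizer with $\#Y=n(L(Y))$. If $N\ge7$, the induction hypothesis lets us assume $Y\subset\Z^2$, and Lemma \ref{lattice} shows that $Y$ coincides with its hull. By Lemma \ref{attach}, $x\in\Z^2$.
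\end{proof}

\begin{lemma}\label{connected}
The graph $\G(X)$ is $2$-connected. If all degrees are at least $4$, it is $3$-connected.
\end{lemma}

\begin{proof}
Suppose that a set $S$ of $s\le2$ vertices separates $\G(X)$, and that all degrees are at least $4$ if $s=2$. Write $X=X_1\cup X_2$, where $X_1\cap X_2=S$, the sets $X_i\setminus S$ are nonempty, and no edge of $\G(X)$ joins them. A bond between these two sets is a diagonal of a square whose other diagonal is $S$. So there is at most one such bond, and if there is one, then $S$ is a bond belonging to both $X_1$ and $X_2$. With $L_i:=L(X_i)$ we obtain $L(X)\ge L_1+L_2-4s$.

If $s\le1$, then $\#X_i\ge4$ and $L_i\ge10$. If $s=2$, a single particle in $X_i\setminus S$ would have degree at most $3$. So $X_i\setminus S$ has at least two particles, and one of them has all its bonds in $X_i$. Hence $\#X_i\ge5$ and $L_i\ge12$.

Put $h:=4s+1$ and $r_i:=28\#X_i-L_i^2$, so that $r_i\le12$ by \eqref{IH}. Inserting $N=\#X_1+\#X_2-s$ and $M\ge L_1+L_2-h>0$ into \eqref{big} gives
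\[
2(L_1-h)(L_2-h)\le h^2-28s-19+r_1+r_2 .
\]
For $s\le1$ the left side is at least $50$ and the right side at most $6$. For $s=2$ and $L_1,L_2\ge13$ they are at least $32$ and at most $30$, respectively. For $s=2$ and, say, $L_1=12$, we have $\#X_1=5$ and $r_1=-4$, and they are at least $18$ and at most $14$. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{six}
If $N=6$, then $X$ is crystallized.
\end{lemma}

\begin{proof}
By Lemma \ref{connected} the outer boundary is a cycle, and $3P+t\le18$ by \eqref{deco}. If $P=6$, then $t=0$, so all bounded faces are squares. They are connected through common sides, so $X$ is crystallized.

Otherwise there is a particle $x$ inside the outer cycle. By \eqref{right} we have $P\ge4$, and $P=4$ forces $x$ to be the barycenter of the four boundary particles. This cannot hold for two interior particles. So $P=5$ and $t\le3$. The faces at $x$ are then squares and triangles, each covering at most $90^\circ$. At most three are triangles, and at most one is a square, since $\deg x\le5$. Hence $x$ is surrounded by one square and three half-squares with right angles at $x$, and $X$ is crystallized.
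\end{proof}

In the next two propositions we assume that all degrees are at least $4$. By Lemma \ref{connected}, Section \ref{sec:layer} applies to $X$.

\begin{proposition}\label{perfect}
If the boundary layer is perfect, then $X$ is crystallized.
\end{proposition}

\begin{proof}
The bounded faces that meet $\partial X$ are squares and half-squares, and consecutive ones share a side of length $1$. So we may assume $\partial X\subset\Z^2$. The outer cycle has $p$ diagonal bonds, and $P\ge j=8$ by \eqref{counts} and \eqref{GB}. Let $\Lambda$ and $\nu$ refer to the hull of $\partial X$. Let $\tau:=t-p$ be the contribution to $t$ of the faces other than the boundary triangles. By Lemma \ref{polygon} and \eqref{deco},
\[
\tau\le2\big(L(X)-\Lambda\big).
\]
By Pick's formula, the closed region bounded by the outer cycle contains $1+P/2+\sum_F|F|$ lattice points, where $|F|$ is the area of the bounded face $F$. This number is at most $\nu\le n(\Lambda)$; in particular $\Lambda\ge15$.

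We compare this count with \eqref{euler}. For squares and half-squares, $(k_F-2)/2=|F|$. For any other face,
\[
\frac{k_F-2}2-|F|\le\frac{3k_F-8}4 .
\]
This is clear for $k_F\ge4$, and a triangle has area at least $\frac12\sin\gamma_0>\frac14$. Therefore $N\le n(\Lambda)+\tau/4$.

If $\tau>0$, then $D:=L(X)-\Lambda\ge1$, and \eqref{incr} gives
\[
N\le n(\Lambda)+\lfloor D/2\rfloor\le n(\Lambda)+D-1\le n(M),
\]
contrary to \eqref{big}. So $\tau=0$. All bounded faces are then squares or half-squares, connected through common sides of length $1$, and $X$ is crystallized.
\end{proof}

\begin{proposition}\label{imperfect}
The boundary layer is perfect.
\end{proposition}

\begin{proof}
Suppose that it is not.

\smallskip\noindent\emph{Case 1: $\Xo$ is a minimizer.}
A minimizer with $6\le\#\Xo<N$ is crystallized, and one with at most five particles has at most two pairs that are not bonds. Hence Lemma \ref{first} shows that $j\ge9$.

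The set $\Xo$ satisfies \eqref{addlayer}. For $\#\Xo\ge6$ this follows from the induction hypothesis and Lemma \ref{lattice}. For $\#\Xo=2,3,4,5$, formula \eqref{deco} gives $P(\Xo)\le\#\Xo$, and the right side of \eqref{addlayer} equals $8,10,12,14$. By Lemma \ref{perimeter} and \eqref{incr},
\[
N=\#\Xo+P\le n\big(L(\Xo)+8\big)+\lfloor j/2\rfloor-4\le n\big(L(\Xo)+8\big)+j-9\le n(M),
\]
contrary to \eqref{big}.

\smallskip\noindent\emph{Case 2: $\Xo$ is not a minimizer.}
Applying \eqref{IH} to $\Xo$ and to $\Xo\setminus U$ gives
\[
N-P\le n(M-j),\qquad N-P-\#U\le n\big(M-(j+B-1)\big),
\]
where both arguments of $n$ are nonnegative. We combine these bounds with \eqref{big} and with $2M=3P+t+6$. For integers $J$ we obtain
\begin{align}
(28-3J)P&\ge Jt+6J-J^2+7&&\text{if }J\le j,\label{I}\\
28\#U&\ge(3J-28)P+Jt+6J-J^2+7&&\text{if }J\le j+B-1.\label{II}
\end{align}
By Proposition \ref{second} we have $j+B-1\ge28-2j$. We distinguish four cases.

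Let $j\ge10$. Then \eqref{I} with $J=10$ gives $2P+10t\le33$, whereas $t\ge5$ by \eqref{counts}.

Let $j=9$. Again $t\ge5$, and \eqref{I} with $J=9$ gives $P\ge9t-20$. Then \eqref{II} with $J=10$ gives $28\#U\ge28t-73$, so $t-\#U\le2$. By \eqref{tU} we have $o\le2$, hence $B\ge3$ by Proposition \ref{second}. Now \eqref{II} with $J=11$ gives $28\#U\ge56t-148$, which forces $t=\#U=5$. So $o=0$, $B\ge5$ and $P\ge25$. Finally \eqref{II} with $J=12$ gives $140\ge8P-5$, which is false.

Let $j=8$. Then \eqref{I} with $J=8$ gives $P\ge2t-2$, and \eqref{II} with $J=12$ gives $28\#U\ge28t-81$. So $t-\#U\le2$. But $t-\#U\ge m\ge3$ by \eqref{tU} and Lemma \ref{first}.

Let $j\le7$. Then \eqref{II} with $J=14$, together with $P\ge\#U$, gives $14(t-\#U)\le105$. But $t-\#U\ge m\ge13$.

Every case leads to a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The values $N\le5$ are covered by Remark \ref{small}. In the inductive step, $\G(X)$ is $2$-connected by Lemma \ref{connected}. The set $X$ is crystallized: this is Lemma \ref{six} for $N=6$, Lemma \ref{lowdeg} if $N\ge7$ and some degree is less than $4$, and Propositions \ref{perfect} and \ref{imperfect} otherwise. Lemma \ref{lattice} now gives $L(X)=\ell(N)$ and the description of the faces.
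\end{proof}

The theorem extends by comparison to other potentials, radial or not.

\begin{corollary}\label{comparison}
Let $\Phi:\R^2\setminus\{0\}\to\R\cup\{+\infty\}$ be even. Assume that $\Phi(x)\ge V(|x|)$ for all $x\ne0$, with equality for $x\in\Z^2$. For $N\ge6$, the energy $\frac12\sum_{x\ne y}\Phi(x-y)$ has the same minimum as $\E$ among sets of $N$ points, and all its minimizers are crystallized.

In particular, let $2<s\le\infty$, and let $\Phi(x)$ be $+\infty$ for $\|x\|_s<1$, $-1$ for $1\le\|x\|_s\le2^{1/s}$, and $0$ otherwise. Then the minimizers are exactly the translates of the minimizers of $\E$ contained in $\Z^2$.
\end{corollary}

\begin{proof}
The new energy is at least $\E$, with equality on subsets of $\Z^2$. So the minima agree, and each of its minimizers also minimizes $\E$. The potentials of the second part satisfy the assumptions because $\|x\|_s\le|x|\le2^{1/2-1/s}\|x\|_s$. Every minimizer has a bond of Euclidean length $1$. For $s>2$ such a bond has $s$-norm at least $1$ only if it is parallel to an axis, and this fixes the orientation.
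\end{proof}

The case $s=\infty$ is the square sticky disk of \cite{DD}.

\section{Uniqueness and fluctuations}\label{sec:shape}

Let $N\ge6$. By Theorem \ref{main} it suffices to consider minimizers contained in $\Z^2$. Each has a bond of length $1$, so an isometry between two of them is a symmetry of $\Z^2$ and maps hull to hull. By Lemmas \ref{lattice} and \ref{competitor}, the parameters of the hulls of minimizers are exactly those with
\begin{equation}\label{hulls}
\Lambda=\ell(N)\qquad\text{and}\qquad\nu\ge N .
\end{equation}
We also note that \eqref{param} gives
\begin{equation}\label{linear}
7(a+b)=3\Lambda-\xi,\qquad7C=2\Lambda-3\xi-14 .
\end{equation}
By Corollary \ref{comparison}, the two theorems below hold for the square sticky disk as well.

\begin{theorem}\label{unique}
Let $N\ge6$. The minimizer of $\E$ in $\A_N$ is unique up to isometries if and only if one of the numbers $28N-3$, $28N-7$, $28N-12$ is a perfect square. The first such values are $N=12,13,16,19,21,37,39,44,49,52$.
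\end{theorem}

\begin{proof}
Let $\Lambda=\ell(N)$. The condition in the statement is equivalent to
\[
N=n(\Lambda)\qquad\text{and}\qquad\Lambda\equiv\pm4,\ \pm5\ \text{ or }\ 7\pmod{14}.
\]
For the other residues, Table \ref{table}, extended as in Lemma \ref{competitor}, gives two solutions of \eqref{hulls}. They differ in the pair $\{a,b\}$, or in whether the two larger $c_i$ belong to adjacent corners. So there are non-congruent minimizers.

Now let $\Lambda$ have one of the five listed residues. The octagon in the table has two equal parameters $c_i\ge1$. Raising one and lowering the other by $1$ preserves $\Lambda$ and lowers $\nu$ by $1$. If $N<n(\Lambda)$, we thus have two solutions of \eqref{hulls} with different $\nu$, and the minimizer is again not unique.

If $N=n(\Lambda)$, every minimizer equals its hull. Moreover $Q=2$, $11$ or $7$ for $\Lambda\equiv\pm4$, $\pm5$ or $7$, respectively. By \eqref{Q} we have $|\xi|\le4$, $|a-b|\le1$ and $|c_i-c_k|\le1$. By \eqref{linear} we have $\xi\equiv3\Lambda\pmod7$, which forces $\xi=\mp2$, $\pm1$ or $0$, respectively. Then \eqref{linear} determines $a+b$ and $C$. So $(a,b)$ and $(c_i)$ are those of the table, up to permutations. In these five entries either all $c_i$ are equal, or $a=b$ and three of the $c_i$ are equal. Hence all permutations give congruent octagons.
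\end{proof}

Let $r:=\sqrt{N/7}$, and let
\[
W_N:=\big\{x\in\Z^2:\ |x_1|,|x_2|\le\tfrac32r,\ \ |x_1\pm x_2|\le2r\big\}
\]
be the set of lattice points in the octagonal Wulff shape of area $N$ found in \cite{DD}.

\begin{theorem}\label{fluct}
There is a constant $K>0$ such that the following hold.
\begin{enumerate}
\item Every minimizer with $N\ge6$ particles has an isometric copy $X\subset\Z^2$ with $\#(X\triangle W_N)\le KN^{3/4}$.
\item For infinitely many $N$ there is a minimizer all of whose isometric copies $X\subset\Z^2$ satisfy $\#(X\triangle W_N)\ge K^{-1}N^{3/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{hulls} and \eqref{Q}, the hull has $\Lambda=14r+O(1)$ and
\[
0\le Q\le Q+28(\nu-N)=\Lambda^2+14-28N=O(\sqrt N).
\]
So $X$ misses only $O(\sqrt N)$ points of its hull. By \eqref{Q} and \eqref{linear}, we have $a,b=3r+O(N^{1/4})$ and $c_i=r+O(N^{1/4})$. After a translation, each of the eight lines bounding the hull is within $O(N^{1/4})$ of the corresponding line for $W_N$. The claim follows, since both sets have diameter $O(\sqrt N)$.

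(2) Let $h\ge2$ be an integer and $k:=h^2$. Take $a=3k+1+h$, $b=3k+1-h$ and all $c_i=k$. Then $\Lambda=14k+4$ and $\nu=7k^2+3k+1=n(\Lambda-1)+1$. By \eqref{hulls}, this octagon is a minimizer for $N:=\nu$. Each of its $3k+1+h$ columns has at least $k+1-h$ points. The set $W_N$ has at most $3r+1\le3k+2$ rows, and as many columns. Hence every copy of the octagon in $\Z^2$ has at least $(h-1)(k+1-h)$ points outside $W_N$. This is of order $h^3$, that is, of order $N^{3/4}$.
\end{proof}

\end{document}
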